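\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,esint}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\Ds{(-\Delta)^s}
\def\BB{\mathbf{B}}
\def\cS{\mathcal{S}}
\def\cM{\mathcal{M}}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}
\def\loc{{\rm loc}}
\def\one{\mathbf{1}}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill{$\square$}\goodbreak\medskip}
\def\step#1#2{\medskip\noindent{\bf Step #1.} {\em #2}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Sharp Sobolev regularity for the fractional obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
We prove that the solution of the obstacle problem for $\Ds$, $s\in(0,1)$, inherits from the obstacle local Besov and Triebel--Lizorkin regularity of every order $\sigma$ with $2s/p<\sigma<1+s+1/p$. We obtain estimates at both endpoints, and we show that the range and the upper endpoint estimate are optimal.
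\end{abstract}

\section{Introduction}

Fix $s\in(0,1)$ and a bounded domain $\Omega\subset\R^n$, $n\ge1$. For a measurable obstacle $\psi$ and for $f\in\widetilde H^s(\Omega)'$, let $u$ be the solution of
\begin{equation*}\tag{$\mathcal P(\psi,f)$}\label{eq:vi}
u\in K^s_\psi,\qquad \langle\Ds u-f,w-u\rangle\ge0\quad\text{for all } w\in K^s_\psi .
\end{equation*}
The set $K^s_\psi=\{w\in\widetilde H^s(\Omega)\mid w\ge\psi\text{ a.e. in }\Omega\}$ is assumed to be nonempty throughout. This is the weak form of the free boundary problem $\min\{\Ds u-f,u-\psi\}=0$. We write $\omega_f\in\widetilde H^s(\Omega)$ for the solution of the unconstrained equation $\Ds\omega_f=f$.

Musina, Nazarov and Sreenadh \cite[Theorem 1.1]{MNS} proved that $\Ds u-f\in L^p_\loc(\Omega)$ under a one-sided $L^p$ condition on the data. Their result rests on a Lewy--Stampacchia inequality; see also \cite{SV,GM}. In essence it says that $u$ inherits $2s$ derivatives in $L^p$ from the obstacle. We ask how many derivatives in $L^p$ can be inherited.

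For $p=\infty$ the answer is $1+s$. After the works \cite{AC,Sil}, the optimal $C^{1,s}$ regularity was proved by Caffarelli, Salsa and Silvestre \cite{CSS}, and by Caffarelli, De Silva and Savin \cite{CDS} for $\psi\in C^{1,s+\delta}$. For $s=\frac12$, R\"uland and Shi \cite{RS} treated all $C^{1,\alpha}$ obstacles and found a logarithmic loss at $\alpha=\frac12$.

Less is known for finite $p$. Difference quotients give $u\in H^{1+s}_\loc$ for smooth data. Borthagaray, Nochetto and Salgado \cite{BNS} derived global weighted estimates of order $1+s-\eps$ from the H\"older theory. On the other hand, the model profile $(x_n^+)^{1+s}$ has any number of derivatives in $L^p$ below
$$
\sigma_p:=1+s+\frac1p .
$$
To our knowledge this order has not been reached for general solutions, even with smooth data. One difficulty is that a $C^\infty$ obstacle can produce a free boundary of infinite $(n-1)$-dimensional measure \cite{FR}. We show that $\sigma_p$ is nevertheless the true threshold.

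Below, $A^\sigma_{p,q}$ stands either for a Besov space $B^\sigma_{p,q}$ with $1\le p,q\le\infty$, or for a Triebel--Lizorkin space $F^\sigma_{p,q}$ with $1<p<\infty$ and $1<q\le\infty$. The set $\Omega'$ is any open subset of $\Omega$.

\begin{Theorem}\label{T:main}
Let $\frac{2s}p<\sigma<1+s+\frac1p$. If $\psi-\omega_f\in A^\sigma_{p,q,\loc}(\Omega')$, then $u-\omega_f\in A^\sigma_{p,q,\loc}(\Omega')$. Moreover, if $\zeta,\tilde\zeta\in C_0^\infty(\Omega')$ and $\tilde\zeta=1$ near the support of $\zeta$, then
\begin{equation}\label{eq:main}
\|\zeta(u-\omega_f)\|_{A^\sigma_{p,q}}\le C\big(\|\tilde\zeta(\psi-\omega_f)\|_{A^\sigma_{p,q}}+\|u-\omega_f\|_{L^1(\Omega)}\big),
\end{equation}
with $C$ independent of $\psi$ and $f$.
\end{Theorem}

\begin{Theorem}\label{T:end}
Let $1\le p\le\infty$, and let $\sigma=1+s+\frac1p$ or $\sigma=\frac{2s}p>0$. If $\psi-\omega_f\in B^\sigma_{p,1,\loc}(\Omega')$, then $u-\omega_f\in B^\sigma_{p,\infty,\loc}(\Omega')$, with the corresponding estimate.
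\end{Theorem}

\begin{Corollary}\label{C:main}
Let $\psi$ be the restriction to $\Omega$ of a function in $L^1(\R^n)$, still denoted by $\psi$. The following statements hold in $\Omega'$.
\begin{itemize}
\item[$i)$] If $\Ds\psi-f\in A^\theta_{p,q,\loc}$ and $\frac{2s}p-2s<\theta<1-s+\frac1p$, then $\Ds u-f\in A^\theta_{p,q,\loc}$. In particular, this holds for $W^{1,p}_\loc$ when $1<p<\frac1s$.
\item[$ii)$] If $f=0$ and $\psi\in W^{2,p}_\loc$ with $1<p<\frac1{1-s}$, then $u\in W^{2,p}_\loc$.
\item[$iii)$] If $\psi$ and $f$ are smooth, then $u\in H^\sigma_\loc$ for all $\sigma<\frac32+s$, and $D^2u$ is locally in weak $L^{1/(1-s)}$.
\end{itemize}
\end{Corollary}

\begin{Theorem}\label{T:sharp}
Let $\Omega=B_2$ and $f=0$.
\begin{itemize}
\item[$i)$] There is $\psi\in C^\infty(\Omega)$ such that $u\notin B^{\sigma_p}_{p,q,\loc}(\Omega)$ for all $p\in[1,\infty]$ and $q<\infty$. Moreover, $D^2u\notin L^{1/(1-s)}_\loc$ and $\nabla\Ds u\notin L^{1/s}_\loc$.
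\item[$ii)$] There is $\psi$ that belongs to $B^{\sigma_p}_{p,q,\loc}(\Omega)$ for all $p\in[1,\infty]$ and $q>1$, while $u\notin B^{\sigma_p}_{p,\infty,\loc}(\Omega)$ for all $p$.
\item[$iii)$] Estimate \eqref{eq:main} fails whenever $\big(2s-n+\frac np\big)^+<\sigma<\frac{2s}p$.
\end{itemize}
\end{Theorem}

For $\sigma<2s-n+\frac np$, estimate \eqref{eq:main} holds regardless of the obstacle, simply because $\Ds u-f$ is a nonnegative measure. So, borderline values aside, the set of positive $\sigma$ for which \eqref{eq:main} holds is completely determined.

The $L^p$ regularity in \cite{MNS} is the level $\theta=0$ of Corollary \ref{C:main}\,$i)$. At that level a one-sided hypothesis is enough, and we do not reprove this. We also do not study regularity up to $\partial\Omega$, nor the optimality of the indices $1,\infty$ at the lower endpoint. In the formal limit $s=0$ one has $u=\psi^+$, and our range becomes the range $0<\sigma<1+\frac1p$ of the truncation theorem of Bourdaud--Meyer \cite{BM} and Oswald \cite{Os}.

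The proof never looks at the free boundary of $u$. At every point and scale we compare the extension of $u$ with a solution of the thin obstacle problem with zero obstacle, much as in Mingione's approach to fractional differentiability \cite{Mi}. Section \ref{S:thin} collects facts on such solutions. In Section \ref{S:decay} we show that their distance from a cone of model solutions decays in $L^p$ faster than $r^{\sigma_p}$. This combines the dimension bound of Focardi and Spadaro \cite{FS}, a linearization in the spirit of \cite{An,RS}, and a covering argument of the type used to turn dimension bounds into $L^p$ estimates, see \cite{CN}. Section \ref{S:approx} transfers the decay to approximate solutions. The endpoint is reached there by means of a quantity that is exactly conserved across scales on the models. The main results are proved in Section \ref{S:proofs}.

\bigskip
{\small\noindent{\bf Notation.}
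As in \cite{MNS}, $\widetilde H^s(\Omega)$ consists of the functions in $H^s(\R^n)$ that vanish outside $\overline\Omega$. For $B^\sigma_{p,q}$ and $F^\sigma_{p,q}$ we refer to \cite{Tr}. Recall that $W^{k,p}=F^k_{p,2}$, $H^\sigma=B^\sigma_{2,2}$ and, for noninteger $\sigma$, $W^{\sigma,p}=B^\sigma_{p,p}$ and $C^\sigma=B^\sigma_{\infty,\infty}$. We use the interior regularity for the elliptic operator $\Ds$: if $(1+|x|)^{-n-2s}w\in L^1(\R^n)$, then on any open set
\begin{equation}\label{eq:elliptic}
w\in A^\sigma_{p,q,\loc}\iff\Ds w\in A^{\sigma-2s}_{p,q,\loc},
\end{equation}
with estimates. The Hardy--Littlewood maximal operator is denoted by $\mathsf M$. By the Fefferman--Stein inequality it is bounded on $L^p(\ell^q)$ for $1<p<\infty$, $1<q\le\infty$.

Points of $\R^{n+1}$ are $\xi=(x,y)$. We write $B_r(x)$ for balls in $\R^n$, and $\BB_r(x)$ for the ball in $\R^{n+1}$ centered at $(x,0)$. Functions on $\R^{n+1}$ are even in $y$. Their Lebesgue and Sobolev norms are taken with respect to $dm=|y|^a\,dx\,dy$, where $a=1-2s$. We put
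$$
L={\rm div}(|y|^a\nabla\,\cdot\,),\qquad \|U\|=\fint_{\BB_1}|U|\,dm,\qquad U_{x,r}(\xi)=U((x,0)+r\xi).
$$
For a cone $\mathcal C\subset L^1(\BB_1)$ we set $d_{\mathcal C}(U)=\inf_{V\in\mathcal C}\|U-V\|$ and $d_{\mathcal C}(U;x,r)=d_{\mathcal C}(U_{x,r})$. A number is dyadic if it is a power of $2$.\par}

\section{The thin obstacle problem}\label{S:thin}

Let $\cS$ be the cone of all $V\in L^1(\BB_1)\cap H^1_\loc(\BB_1)$ that solve the thin obstacle problem with zero obstacle. This means that $LV=0$ for $y\neq0$, and that on $B_1$
$$
V(\cdot,0)\ge0,\qquad \lambda_V:=-\lim_{y\downarrow0}y^a\partial_yV\ge0,\qquad \lambda_V\,V(\cdot,0)=0 .
$$
A point $z\in B_1$ is {\em nodal} if $V(z,0)=\lambda_V(z)=0$. The free boundary $\Gamma(V)$ is the boundary in $B_1$ of $\{V(\cdot,0)=0\}$. The basic example is $h(x_n,y)$, where
$$
h(t,y)=\big(\sqrt{t^2+y^2}+t\big)^s\big(t-s\sqrt{t^2+y^2}\big).
$$
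Up to positive factors, $h(t,0)=(t^+)^{1+s}$, $\lambda_h=(t^-)^{1-s}$ and $\partial_th=(\sqrt{t^2+y^2}+t)^s$.

Let $\cH_+$ be the space of $V\in L^1(\BB_1)\cap H^1_\loc(\BB_1)$ with $LV=0$ in $\BB_1$. Let $\cH_-$ be the space of those with $LV=0$ for $y\ne0$ and $V(\cdot,0)=0$. Both are closed in $L^1(\BB_1)$. We rely on the following known facts.

\begin{itemize}
\item[$S1)$] If $V_1,V_2\in\cS$, then $|V_1-V_2|$ is a subsolution, since $L(V_1-V_2)\ge0$ where $V_1>V_2$. By \cite{FKS}, the local $L^\infty$ and $H^1$ norms of $V_1-V_2$ are bounded by $C\|V_1-V_2\|$.

\item[$S2)$] If $V\in\cS$, then $V$ and $y^a\partial_yV$ are locally H\"older continuous in $\BB_1\cap\{y\ge0\}$, with norms bounded by $C\|V\|$; see \cite{CSS} and \cite[Theorem 2.1]{FS}. So a bounded sequence in $\cS$ has a subsequence along which $V_k$ and $y^a\partial_yV_k$ converge locally uniformly, with limit $V\in\cS$. We then write $V_k\to V$.

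\item[$S3)$] $\Gamma(V)$ has locally finite $(n-1)$-dimensional Hausdorff measure \cite[Theorem 1.1]{FS}. At $z\in\Gamma(V)$ the frequency is either $1+s$ or at least $2$; see \cite{CSS} and \cite[Section 1.2]{FS}. In the first case, along a sequence $r\to0$, $V_{z,r}/\|V_{z,r}\|$ converges in $L^1(\BB_1)$ to $c\,h(e\cdot x,y)$ with $c>0$, $|e|=1$. In the second case $\|V_{z,r}\|=O(r^2)$.

\item[$S4)$] For $V\in\cH_+$ and $V\in\cH_-$, respectively, we have in $\BB_{1/2}$
$$
V=\widehat w+O(y^4),\qquad V=-\tfrac1{2s}\lambda_V(x)|y|^{2s}+O(|y|^{2+2s}),
$$
where $w=V(\cdot,0)$ and $\widehat w:=w-\frac{y^2}{4(1-s)}\Delta w$. All derivatives of $w$ and $\lambda_V$, and the constants in the remainders, are bounded by $C\|V\|$. Indeed, the $x$-derivatives of $V$ solve the same linear problem and are therefore locally bounded, and one integrates $\partial_y(y^a\partial_yV)=-y^a\Delta_xV$ twice.
\end{itemize}

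We now introduce the model solutions. Put $\pi_+=1$, $\pi_-=-|y|^{2s}$, and
\begin{gather*}
\cL_\pm=\{V\in\cS\mid c\le V/\pi_\pm\le2c\ \text{ for some }c\ge0\},\qquad \cL=\cL_+\cup\cL_-,\\
\cM_0=\{c\,h(e\cdot x-t,y)\mid c\ge0,\ |e|=1,\ t\in\R\},\qquad \cM=\cL\cup\cM_0 .
\end{gather*}
Then $\cL_\pm\subset\cH_\pm$, and nonzero elements of $\cL$ have no nodal points. By the formula for $h$, there is a dyadic $\rho_1<1$ such that
\begin{equation}\label{eq:far}
M=c\,h(e\cdot x-t,y),\quad r\le\rho_1|t|\quad\Longrightarrow\quad M_{0,r}\in\cL .
\end{equation}
Hence bounded subsets of $\cL$ and of $\cM$ are precompact in $L^1(\BB_1)$, and both cones are closed. Finally, let $\Pi=\Pi_++\Pi_-$, where
$$
\Pi_+=\{\widehat P\mid P(x)\text{ polynomial},\ \deg P\le2\}\subset\cH_+,\qquad \Pi_-=\{P(x)|y|^{2s}\mid\deg P\le1\}\subset\cH_- .
$$
Each cone $\mathcal C\in\{\{0\},\cS,\cL,\cM,\Pi\}$ is stable under restriction to smaller balls and rescaling. Thus
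\begin{equation}\label{eq:her}
d_{\mathcal C}(U;x',r')\le(r/r')^{n+1+a}\,d_{\mathcal C}(U;x,r)\qquad\text{if }B_{r'}(x')\subset B_r(x).
\end{equation}
All these distances are attained, by $S2)$ and Fatou's lemma.

\begin{Lemma}\label{L:nonnodal}
$i)$ If $V_k\to V$ in $\cS$ and $z$ is not nodal for $V$, then for each small $r$ we have $(V_k)_{z,r}\in\cL$ for all large $k$.

$ii)$ There are $\eps_0>0$ and $\rho_0\in(0,\frac14]$ with the following property. If $V\in\cS$ and $d_\cL(V)\le\eps_0\|V\|$, then $V_{z,r}\in\cL$ for $|z|\le\frac12$ and $r\le\rho_0$.
\end{Lemma}

\proof
If $V(z,0)>0$, then $i)$ follows from uniform convergence. If $\lambda_V(z)>0$, then $-y^a\partial_yV_k$ is close to $\lambda_V(z)$ near $(z,0)$. So $V_k(\cdot,0)=0$ near $z$, and we integrate in $y$.

If $ii)$ fails, there are $V_k\in\cS$, $z_k\to z$ and $r_k\to0$ with $\|V_k\|=1$, $d_\cL(V_k)\to0$ and $(V_k)_{z_k,r_k}\notin\cL$. A subsequence converges to a nonzero element of $\cL$, which contradicts $i)$.
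\QED

\begin{Lemma}\label{L:poly}
Let $\nu=\min\{3,2+2s\}$. For $U\in L^1(\BB_1)$ and $\rho\le\frac12$,
$$
d_\Pi(U;0,\rho)\le C\rho^\nu d_\Pi(U)+C_\rho\,d_\cL(U).
$$
\end{Lemma}

\proof
Let $V\in\cL_\pm$ be a point of $\cL$ nearest to $U$, and let $P_++P_-\in\Pi$ be nearest to $V$. The finite dimensional space $\Pi_\mp$ meets the closed space $\cH_\pm$ only at $0$. Hence $\|P_\mp\|\le Cd_\Pi(V)$, and so $\|V-P_\pm\|\le Cd_\Pi(V)$. By $S4)$, applied to $V-P_\pm$, and Taylor's formula, $d_\Pi(V;0,\rho)\le C\rho^\nu d_\Pi(V)$. The triangle inequality ends the proof.
\QED

The last lemma concerns the linearization at $h=h(x_n,y)$. Put $\Lambda=\{x_n\le0,\ y=0\}$.

\begin{Lemma}\label{L:slit}
There is $\alpha\in(0,\min\{s,1-s\})$ with the following property. Let $Z\in H^1(\BB_1)$ vanish on $\Lambda$, and let $\int\nabla Z\cdot\nabla\Phi\,dm=0$ for all $\Phi\in H^1_0(\BB_1)$ vanishing on $\Lambda$. Then there is
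\begin{equation}\label{eq:tangent}
Z'=\Big(b_0+\sum_{1\le i<n}b_ix_i\Big)\partial_nh+b_nh
\end{equation}
such that $\|(Z-Z')_{0,r}\|\le Cr^{1+s+\alpha}\|Z\|_{L^2(\BB_1)}$ for $r\le1$.
\end{Lemma}

\proof
The associated eigenvalue problem on $\partial\BB_1$, with weight $|y|^a$ and Dirichlet condition on $\Lambda$, has discrete spectrum. So $Z$ is an orthogonal sum of homogeneous solutions whose degrees tend to infinity. It suffices to show that a homogeneous solution $Y$ of degree $\gamma\le1+s$ has the form \eqref{eq:tangent}.

The solution $\partial_nh$ is positive off $\Lambda$. Hence $s$ is the lowest degree, and it is simple. For $i<n$, difference quotients show that $\partial_iY$ is a finite energy solution of degree $\gamma-1\le s$. Thus $\partial_iY=b_i\partial_nh$, with $b_i=0$ unless $\gamma=1+s$. So $Y-\sum_{i<n}b_ix_i\partial_nh$ is a homogeneous solution depending only on $(x_n,y)$.

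Its angular part solves a Sturm--Liouville problem on $(0,\pi)$ with weight $\sin^a\theta$. This problem is regular, because $\sin^{\pm a}\theta$ are integrable. The angular parts of $\partial_nh$ and $h$ are multiples of $(1+\cos\theta)^s$ and $(1+\cos\theta)^s(\cos\theta-s)$, which have no zero and one zero in $(0,\pi)$. They are therefore the first two eigenfunctions, and the claim follows.
\QED

\section{Decay estimates}\label{S:decay}

In this section $p\in[1,\infty]$ is fixed, $\alpha$ is given by Lemma \ref{L:slit}, and $\tau=\sigma_p+\alpha/4$. Our aim is the following estimate. It is essential that its right hand side contains $d_\cM(V)$ and not $\|V\|$.

\begin{Theorem}\label{T:decay}
For every $V\in\cS$ and $r\le\frac12$,
$$
\|d_\cM(V;\cdot,r)\|_{L^p(B_{1/8})}\le Cr^\tau d_\cM(V).
$$
\end{Theorem}

\begin{Lemma}\label{L:lin}
Let $V_k\to V$ in $\cS$, with $\|V_k\|=1$ and $d_k:=d_\cM(V_k)\to0$. Assume that $V$ has a nodal point $z$ with $|z|\le\frac12$. Then $V=c\,h(e\cdot(x-z),y)$ and $\|V\|=1$. Moreover, for each $r\le\frac18$ and all large $k$,
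$$
d_\cM(V_k;z,r)\le C_1r^{1+s+\alpha}d_k,
$$
where $C_1\ge1$ depends only on $n$ and $s$.
\end{Lemma}

\proof
It is enough to prove the estimate along a subsequence of any given subsequence. Let $M_k\in\cM$ be nearest to $V_k$. By compactness $M_k\to V$ in $L^1(\BB_1)$, so that $V\in\cM\setminus\cL$ and $\|V\|=1$. Choose coordinates centered at $z$. By \eqref{eq:far} and a rotation, we may assume that $M_k=c_kh(e_k\cdot x-t_k,y)$ with $c_k\to c>0$, $t_k\to0$, and $e_k$ tending to the $n$-th coordinate vector. By \eqref{eq:her} we may also assume that $d_k>0$.

By $S1)$, the functions $Z_k=(V_k-M_k)/d_k$ are bounded in $L^\infty\cap H^1(\BB_{1/4})$ by a universal constant. Let $Z$ be a weak limit; the convergence is strong in $L^2$. Fix $\delta>0$. For large $k$, $S2)$ shows that $V_k(\cdot,0)=M_k(\cdot,0)=0$ on $B_{1/4}\cap\{x_n\le-\delta\}$, and that $\lambda_{V_k}=\lambda_{M_k}=0$ on $B_{1/4}\cap\{x_n\ge\delta\}$. Hence $Z$ vanishes on $\Lambda$, and $\int\nabla Z\cdot\nabla\Phi\,dm=0$ for every $\Phi\in H^1_0(\BB_{1/4})$ whose trace vanishes on $\{x_n\le\delta\}$ for some $\delta>0$. By dilation and translation, such $\Phi$ are dense among those vanishing on $\Lambda$.

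Lemma \ref{L:slit} now gives $Z'$ as in \eqref{eq:tangent} with $\|(Z-Z')_{0,r}\|\le Cr^{1+s+\alpha}$. Put $b'=(b_1,\dots,b_{n-1},0)$ and
$$
\widetilde M_k=(c_k+d_kb_n)\,h\Big(\frac{e_k+d_kb'/c}{|e_k+d_kb'/c|}\cdot x-t_k+\frac{d_kb_0}c,\ y\Big)\in\cM_0 .
$$
Since $\partial_th$ is continuous and $e_k\cdot b'\to0$, we have $(\widetilde M_k-M_k)/d_k\to Z'$ uniformly. Thus $\|(V_k-\widetilde M_k)_{0,r}\|/d_k\to\|(Z-Z')_{0,r}\|$, which proves the lemma.
\QED

\begin{Lemma}\label{L:point}
Let $V\in\cS$ and $z\in B_1$. As $r\to0$,
\begin{itemize}
\item[$i)$] $d_\cM(V;z,r)=O(r^{1+s+\alpha/2})$ if $z\in\Gamma(V)$;
\item[$ii)$] $d_\cM(V;z,r)=O(r^{2+2s})$ if $z\notin\Gamma(V)$.
\end{itemize}
\end{Lemma}

\proof
Fix $r_1\le\frac18$ with $C_1r_1^{\alpha/2}\le\frac12$. Arguing by contradiction, we obtain from Lemma \ref{L:lin} a number $\eps_1>0$ such that, if $0$ is nodal for $Y\in\cS$ and $d_\cM(Y)\le\eps_1\|Y\|$, then
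$$
d_\cM(Y_{0,r_1})\le r_1^{1+s+\alpha/2}d_\cM(Y),\qquad \|Y_{0,r_1}\|\ge\tfrac12r_1^{1+s}\|Y\|.
$$
Then $Y_{0,r_1}$ satisfies the same hypothesis, and we can iterate. Free boundary points are nodal. If the frequency at $z$ is $1+s$, then by $S3)$ the iteration applies to some $Y=V_{z,r}$. Otherwise $\|V_{z,r}\|=O(r^2)$. This proves $i)$.

If $z$ is not nodal, then $d_\cM(V;z,r)=0$ for small $r$ by Lemma \ref{L:nonnodal}. If $z\notin\Gamma(V)$ is nodal, then $V(\cdot,0)=0$ near $z$. By $S4)$, $\lambda_V$ is smooth there, and it attains its minimum $0$ at $z$. Hence $\|V_{z,r}\|=O(r^{2+2s})$.
\QED

\begin{Lemma}\label{L:cover}
There is $r_0>0$ such that, for every $V\in\cS$, the ball $\overline B_{1/8}$ can be covered by finitely many balls $B_{r_i/8}(z_i)$ with $|z_i|\le\frac18$, $r_0\le r_i\le\frac18$ and
\begin{equation}\label{eq:cover}
\big\|\big(r_i^{n/p-\tau}d_\cM(V;z_i,r_i)\big)_i\big\|_{\ell^p}\le\tfrac12\,d_\cM(V).
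\end{equation}
\end{Lemma}

\proof
Suppose that the claim fails for $V_k$ with $r_0=1/k$. We may assume that $\|V_k\|=1$, $V_k\to V$ and $d_k:=d_\cM(V_k)\to d$. We produce one finite cover that works for all large $k$, which is a contradiction.

Let $d=0$. By Lemma \ref{L:lin}, the nodal points of $V$ in $\overline B_{1/8}$ lie in a hyperplane. Cover them by at most $Cr^{1-n}$ balls $B_{r/8}(z_i)$ centered at nodal points. For large $k$, these balls contribute to \eqref{eq:cover} at most
$$
Cr^{(1-n)/p}\,r^{n/p-\tau}\,r^{1+s+\alpha}d_k=Cr^{3\alpha/4}d_k .
$$
This is at most $d_k/2$ if $r$ is fixed small enough. By Lemma \ref{L:nonnodal}, the remaining compact set is covered by finitely many balls that contribute nothing for large $k$.

Let $d>0$; here $V$ may vanish identically. By Lemma \ref{L:point}, the quantity $r^{n/p-\tau}d_\cM(V;z,r)$ is $O(r^{(n-1)/p+\alpha/4})$ on $\Gamma(V)$ and $O(r^{n/p+s/2})$ elsewhere. We claim that there is a finite cover for which the left hand side of \eqref{eq:cover}, computed for $V$, is less than $d/4$. For $p=\infty$ it suffices to choose a small radius at each point.

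For $p<\infty$, split $\overline B_{1/8}\cap\Gamma(V)$ and $\overline B_{1/8}\setminus\Gamma(V)$ into countably many sets on which these bounds are uniform. The former sets are null for the Hausdorff measure of dimension $n-1+p\alpha/4$, by $S3)$. The latter are null in dimension $n+ps/2$. So each set can be covered by balls centered on it with an arbitrarily small contribution, and we extract a finite subcover. Since $d_\cM(V_k;z_i,r_i)\to d_\cM(V;z_i,r_i)$, this cover works for large $k$.
\QED

\noindent{\bf Proof of Theorem \ref{T:decay}.}
Let $c(r)$ be the best constant in the inequality for a given $r$. By \eqref{eq:her}, $c$ is bounded on $[r',\frac12]$ for each $r'>0$. Let $r\le r_0/2$, and take the cover of Lemma \ref{L:cover}. Rescaling gives
$$
\|d_\cM(V;\cdot,r)\|_{L^p(B_{r_i/8}(z_i))}\le c(r/r_i)\,r^\tau\,r_i^{n/p-\tau}d_\cM(V;z_i,r_i).
$$
By \eqref{eq:cover}, $c(r)\le\frac12\sup\{c(t)\mid8r\le t\le\frac12\}$. Hence $c$ is bounded.
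\QED

\section{Approximate solutions}\label{S:approx}

Here $U$ is an arbitrary function in $L^1(\BB_3)$, and we estimate $d_\cL$ in terms of $d_\cS$. Put $b(x)=(\frac1{16}-|x|^2)^+$ and $\beta(t)=\|b(\cdot,t)\|_{L^p(\R^{n-1})}$, with $\beta=b$ if $n=1$. The function $\beta$ is even and Lipschitz, and it is positive exactly on $(-\frac14,\frac14)$.

\begin{Lemma}\label{L:theta}
There is a Lipschitz function $\vartheta:L^1(\BB_1)\to[0,\infty)$ such that $\vartheta=0$ on $\cL$ and
$$
\vartheta\big(c\,h(e\cdot x-t,y)\big)=c\,\beta(t)\qquad\text{for all }c\ge0,\ |e|=1,\ t\in\R .
$$
\end{Lemma}

\proof
Take a smooth radial $k$ on $\R^n$ that is positive in $B_{1/2}$ and zero outside. Take an even $\chi\in C_0^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. Let $V\in H^1_\loc(\BB_1)$ satisfy $LV=0$ for $y\ne0$. Green's formula with the test function $k(x)\chi(y)|y|^{2s}$ gives
\begin{equation}\label{eq:green}
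\int k\,V(x,0)\,dx=\int_{\BB_1}VG_k\,dm,\qquad G_k\in L^\infty(\BB_1).
\end{equation}
The test function $k(x)\chi(y)$ gives a similar formula for $\int k\lambda_V\,dx$. So these two integrals, for $V\in\cS$, are the values of bounded linear functionals $\ell_+,\ell_-$ on $L^1(\BB_1)$.

The functions $a_\pm(t)=\ell_\pm(h(e\cdot x-t,y))$ are smooth and independent of $e$. We have $a_+>0>a_+'$ for $t<\frac12$, and $a_+=0$ for $t\ge\frac12$. Likewise $a_-,a_-'>0$ for $t>-\frac12$, and $a_-=0$ for $t\le-\frac12$. Thus $(c,t)\mapsto(ca_+(t),ca_-(t))$ is a diffeomorphism of $(0,\infty)\times(-\frac12,\frac12)$ onto the open first quadrant.

Define $\Theta(ca_+(t),ca_-(t))=c\beta(t)$ there, and $\Theta=0$ elsewhere in $\R^2$. This function is $1$-homogeneous and vanishes near the axes, away from the origin. Hence it is Lipschitz. Take $\vartheta=\Theta(\ell_+,\ell_-)$, and note that $\ell_\mp=0$ on $\cL_\pm$.
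\QED

\begin{Theorem}\label{T:B}
Let $1\le p\le\infty$. For every $j\ge0$,
$$
2^{j\sigma_p}\|d_\cL(U;\cdot,2^{-j})\|_{L^p(B_1)}\le CI_j,\qquad
I_j:=\|U\|_{L^1(\BB_3)}+\sum_{i=0}^j2^{i\sigma_p}\|d_\cS(U;\cdot,2^{-i})\|_{L^p(B_2)} .
$$
\end{Theorem}

\proof
For dyadic $r\le1$ put $D(r)=r^{-\sigma_p}\|d_\cM(U;\cdot,r)\|_{L^p(B_{1+r})}$.

\step1{We have $\sum_{i\le j}D(2^{-i})\le CI_j$.}
Let $\rho\le\frac12$ be dyadic. Apply Theorem \ref{T:decay} to an element of $\cS$ nearest to $U_{x,r}$. With \eqref{eq:her} we get
$$
\|d_\cM(U;x+r\,\cdot\,,\rho r)\|_{L^p(B_{1/8})}\le C\rho^\tau d_\cM(U;x,r)+C_\rho\,d_\cS(U;x,r).
$$
Take the $L^p$ norm over $x\in B_{1+r}$ and use Fubini's theorem. Since $\tau>\sigma_p$, we can fix $\rho$ so that
$$
D(\rho r)\le\tfrac12D(r)+Cr^{-\sigma_p}\|d_\cS(U;\cdot,r)\|_{L^p(B_2)} .
$$
Summing over $r$ proves the claim.

\step2{The functions $\theta_r(z)=r^{-\sigma_p}\vartheta(U_{z,r})$ satisfy $\|\theta_r\|_{L^p(B_{1+r})}\le CI_j$ for $r=2^{-j}$.}
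Put $b_r=r^{-n/p}b(\cdot/r)$. Suppose first that $U=c\,h(e\cdot x-t,y)$, and let $\Sigma=\{w\in\R^n\mid e\cdot w=t\}$. By homogeneity,
$$
\theta_r(z)=c\,r^{-1/p}\beta\Big(\frac{t-e\cdot z}r\Big)=c\,\|b_r(z-\cdot)\|_{L^p(\Sigma)} .
$$
The change of variable $z\mapsto x+w-z$ turns $b_r(x-z)b_{r/2}(z-w)$ into $b_{r/2}(x-z)b_r(z-w)$. Taking $L^p$ norms in $(z,w)\in\R^n\times\Sigma$, we obtain the identity
\begin{equation}\label{eq:conserved}
\|b_r(x-\cdot)\,\theta_{r/2}\|_{p}=\|b_{r/2}(x-\cdot)\,\theta_r\|_{p} .
\end{equation}
Both sides depend only on the values of $U$ in $\BB_{2r}(x)$, and both vanish if $U_{x,2r}\in\cL$. So \eqref{eq:conserved} holds whenever $U_{x,2r}\in\cM$. Since $\vartheta$ is Lipschitz, for general $U$ and $r\le\frac12$ we infer that
$$
\|b_r(x-\cdot)\,\theta_{r/2}\|_{p}\le\|b_{r/2}(x-\cdot)\,\theta_r\|_{p}+Cr^{-\sigma_p}d_\cM(U;x,2r).
$$
Take the $L^p$ norm over $x\in B_{1+3r/4}$. The function $b_r$ is supported in $\overline B_{r/4}$, and $\|b_r\|_p=\|b\|_p$. Therefore
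$$
\|\theta_{r/2}\|_{L^p(B_{1+r/2})}\le\|\theta_r\|_{L^p(B_{1+r})}+CD(2r).
$$
The first term on the right has coefficient $1$, so the claim follows from Step 1.

\step3{Conclusion.}
Let $M\in\cM$ be nearest to $U_{x,r}$. If $M\in\cL$, or if $M=c\,h(e\cdot x-t,y)$ with $|t|\ge\frac18$, then $M_{0,\rho_1/8}\in\cL$ by \eqref{eq:far}. Otherwise $\|M\|\le Cc\le C\vartheta(M)$. In all cases
$$
d_\cL(U;x,\rho_1r/8)\le C\big(d_\cM(U;x,r)+\vartheta(U_{x,r})\big).
$$
We conclude by Steps 1 and 2. The first few scales are controlled by $\|U\|_{L^1(\BB_3)}$.
\QED

\begin{Corollary}\label{C:hom}
Let $1\le p\le\infty$ and $V\in\cS$. For dyadic $r\le\rho_0$,
$$
\|d_\cL(V;\cdot,r)\|_{L^p(B_{1/4})}\le Cr^{\sigma_p}d_\cL(V).
$$
\end{Corollary}

\proof
If $d_\cL(V)\le\eps_0\|V\|$, the left hand side is zero by Lemma \ref{L:nonnodal}. Otherwise apply Theorem \ref{T:B} to $V_{0,1/4}$.
\QED

The rest of this section is needed only for Triebel--Lizorkin spaces. We first show that $U$ stays close to $\pi_\pm$ at all smaller scales, provided that the error
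$$
\tilde d(z,r)=\sum_{i\ge-1}2^{2si}d_\cS(U;z,2^{-i}r)
$$
is small.

\begin{Lemma}\label{L:freeze}
Let $\pi\in\{\pi_+,\pi_-\}$ and $c>0$. Assume that $\|U_{z,r}-c\pi\|+\tilde d(z,r)\le\eps c$, with $\eps$ smaller than a universal constant. Then for each $t\le r$ there is $c'>0$ such that $\|U_{z,t}-c'\pi\|\le C\eps c'$.
\end{Lemma}

\proof
We may take $r=c=1$. Let $\gamma\in\{0,2s\}$ be the degree of $\pi$, and let $\rho$ be a small dyadic number. Put $U_k=\rho^{-k\gamma}U_{z,\rho^k}$ and $\eps_k=d_\cS(U_k)$, so that $\sum\eps_k\le\eps$. Start from $c_0=1$.

Suppose that $c_k\in[\frac12,2]$, and that $\delta_k:=\|U_k-c_k\pi\|$ is small. Let $V\in\cS$ be nearest to $U_k$. Then $\|V-c_k\pi\|\le\delta_k+\eps_k$, and $S2)$ shows that $V_{0,1/2}$ lies in the same space $\cH_\pm$ as $\pi$. By $S4)$, applied to $V-c_k\pi$, there is $c_{k+1}$ such that
$$
|c_{k+1}-c_k|\le C(\delta_k+\eps_k),\qquad \|\rho^{-\gamma}V_{0,\rho}-c_{k+1}\pi\|\le C\rho\,(\delta_k+\eps_k).
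$$
For a fixed small $\rho$ this gives $\delta_{k+1}\le\frac12\delta_k+C\eps_k$. Hence $\sum\delta_k$ and $|c_k-1|$ remain bounded by $C\eps$, and the induction continues. Intermediate radii are covered by \eqref{eq:her}.
\QED

\begin{Theorem}\label{T:F}
Let $1<p<\infty$, $1<q\le\infty$ and $0<\sigma<\sigma_p$. Then
$$
\big\|\big(2^{j\sigma}d_\cL(U;\cdot,2^{-j})\big)_{j\ge0}\big\|_{L^p(B_1;\ell^q)}\le CJ,
$$
where $J=\|U\|_{L^1(\BB_3)}+\big\|\big(2^{j\sigma}d_\cS(U;\cdot,2^{-j})\big)_{j\ge0}\big\|_{L^p(B_2;\ell^q)}$.
\end{Theorem}

\proof
If $\sigma<1+s$, we use Corollary \ref{C:hom} with exponent $\infty$. For a fixed small $\rho$ it gives the pointwise inequality $d_\cL(U;x,\rho r)\le\frac12\rho^\sigma d_\cL(U;x,r)+Cd_\cS(U;x,r)$, and the theorem follows. From now on $\sigma\ge1+s$, so that $\sigma>2s$.

\step1{Discretization.}
Let $\rho$ be a small dyadic number. The cubes of generation $0$ are the dyadic cubes meeting $B_1$ of a fixed size, with diameter at most $\frac1{16}$. Each cube is divided into $\rho^{-n}$ congruent children. For a cube $Q$ of generation $k$ with center $x_Q$ we put
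$$
r_Q=\tfrac12\rho^k,\qquad U_Q=U_{x_Q,r_Q},\qquad \delta_Q=\fint_{B_{r_Q/2}(x_Q)}\tilde d(z,r_Q)\,dz .
$$
By \eqref{eq:her}, $d_\cS(U_Q)\le C\delta_Q$. A child $Q'$ of $Q$ has $U_{Q'}=(U_Q)_{z_{Q'},\rho}$ with $|z_{Q'}|\le\frac1{16}$. By Corollary \ref{C:hom}, \eqref{eq:her} and $S4)$, we can fix $\rho\le\rho_0/2$ so small that every $V\in\cS$ has these two properties:
\begin{itemize}
\item[$a)$] the $\ell^p$ average of $d_\cL(V;z_{Q'},\rho)$ over the children of $Q$ is at most $\frac12\rho^\sigma d_\cL(V)$;
\item[$b)$] if all points of $B_{1/4}$ are nodal, then $\|V_{z,\rho}\|\le\frac14\eps_0\rho^\sigma\|V\|$ for $|z|\le\frac1{16}$.
\end{itemize}
For $b)$ we used $\sigma<2+2s$.

For a family $\mathsf a=(\mathsf a_Q)$ let $\|\mathsf a\|_{\bf f}=\|(\mathsf a_Q\one_Q)_Q\|_{L^p(\ell^q)}$. Put $\mathsf a_Q=r_Q^{-\sigma}d_\cL(U_Q)$ and $\mathsf e_Q=r_Q^{-\sigma}\delta_Q$. Since $\sigma>2s$, the Fefferman--Stein inequality gives $\|\mathsf e\|_{\bf f}\le CJ$. By \eqref{eq:her}, it suffices to prove that $\|\mathsf a\|_{\bf f}\le CJ$.

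Let $V_Q\in\cS$ be nearest to $U_Q$, and let $N$ be a large constant, to be chosen in Step 2. If $\|U_Q\|\le N\delta_Q$ or $V_Q\in\cL$, set $K_{Q'}=0$ for all children of $Q$. Otherwise set $K_{Q'}=\rho^{-\sigma}d_\cL(V_Q;z_{Q'},\rho)/d_\cL(V_Q)$. In all cases
\begin{equation}\label{eq:rec}
\mathsf a_{Q'}\le K_{Q'}\mathsf a_Q+C\mathsf e_Q,\qquad \sum_{Q'}K_{Q'}^p|Q'|\le2^{-p}|Q| .
\end{equation}
In particular the $K_{Q'}$ are bounded. Let $\cF$ be the family of cubes that have a child with $K_{Q'}>\frac12$.

\step2{There are sets $E_Q\subset B_{r_Q/2}(x_Q)$, $Q\in\cF$, with $|E_Q|\ge c|Q|$ and with bounded overlap.}
Let $Q\in\cF$ and $V=V_Q$. Then $\|U_Q-V\|\le C\|U_Q\|/N$, and $d_\cL(V)>\eps_0\|V\|$ by Lemma \ref{L:nonnodal}. So, for large $N$,
\begin{equation}\label{eq:nonlinear}
d_\cL(U_Q)\ge\tfrac12\eps_0\|U_Q\|>0 .
\end{equation}
Moreover $\|V_{z_{Q'},\rho}\|\ge\frac12\eps_0\rho^\sigma\|V\|$ for some child $Q'$. By $b)$ and the compactness in $S2)$, the maximum of $V(\cdot,0)+\lambda_V$ on $\overline B_{1/4}$ is at least a fixed multiple of $\|V\|$. By H\"older continuity, $V(\cdot,0)+\lambda_V\ge\eta\|V\|$ on a ball $B\subset B_{1/2}$ of radius $\eta$. The constant $\eta>0$ does not depend on $Q$ or $N$.

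Let $E_Q$ be the set of points $z=x_Q+r_Qw$, $w\in B$, such that $\tilde d(z,r_Q)\le2\eta^{-n}\delta_Q$. By Chebyshev's inequality, $|E_Q|\ge\frac12|B|r_Q^n$.

Fix a small $\eps>0$. By $S2)$, there are a dyadic $t\le\frac14$ and $\kappa>0$, depending only on $\eps$ and $\eta$, with the following property. For each $w\in B$ we have $\|V_{w,t}-c\pi\|\le\frac12\eps c$ for some $\pi\in\{\pi_+,\pi_-\}$ and some $c\ge\kappa\|V\|$. Recall that $\delta_Q\le\|U_Q\|/N$, and note that $\tilde d(z,tr_Q)\le\tilde d(z,r_Q)$. Hence, if $N$ is large, Lemma \ref{L:freeze} applies at every $z\in E_Q$ with radius $tr_Q$.

Suppose now that $z\in E_Q\cap E_R$, where $R\in\cF$ and $2r_R\le tr_Q$. Since $B_{r_R}(x_R)\subset B_{2r_R}(z)$, Lemma \ref{L:freeze} gives $\|U_R-c'\pi\|\le C\eps c'$ for some $c'>0$, with a universal $C$. If $\eps$ is small in terms of $\eps_0$, this contradicts \eqref{eq:nonlinear} for $R$. So the sets containing $z$ come from a bounded number of generations, and each generation contributes a bounded number of them.

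\step3{Conclusion.}
We have $\one_Q\le C\,\mathsf M\one_{E_Q}$ and $\one_{E_Q}\le C\,\mathsf M\one_Q$. As in \cite{FJ}, the Fefferman--Stein inequality and Step 2 show that, for every nonnegative family $\mathsf g$,
\begin{equation}\label{eq:sparse}
\|\mathsf g\one_\cF\|_{\bf f}^p\approx\sum_{Q\in\cF}\mathsf g_Q^p|Q| .
\end{equation}
Define $\mathsf b_Q=\mathsf a_Q$ in generation $0$, and $\mathsf b_{Q'}=\frac12\mathsf b_Q+C\mathsf e_Q$ with $C$ as in \eqref{eq:rec}. Then $\|\mathsf b\|_{\bf f}\le CJ$. The family $\mathsf c=(\mathsf a-\mathsf b)^+$ vanishes in generation $0$ and satisfies $\mathsf c_{Q'}\le K_{Q'}\mathsf c_Q+C\mathsf b_Q\one_\cF(Q)$. Take $L^p$ norms generation by generation. By \eqref{eq:rec} and \eqref{eq:sparse},
$$
\sum_Q\mathsf c_Q^p|Q|\le C\sum_{Q\in\cF}\mathsf b_Q^p|Q|\le CJ^p .
$$
Since $\mathsf a\le\mathsf b+\mathsf c$, another use of \eqref{eq:sparse} gives $\|\mathsf a\one_\cF\|_{\bf f}\le CJ$. Finally, we iterate the inequality $\mathsf a_{Q'}\le\frac12\mathsf a_Q+C\mathsf a_Q\one_\cF(Q)+C\mathsf e_Q$ and obtain $\|\mathsf a\|_{\bf f}\le CJ$.
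\QED

\section{Proof of the main results}\label{S:proofs}

The function $v=u-\omega_f$ solves $\mathcal P(\psi-\omega_f,0)$, and $v\ge0$ by the maximum principle. By a covering and scaling argument, we may assume that $\zeta\in C_0^\infty(B_1)$ and that $\tilde\zeta=1$ on $B_4\subset\Omega'$. Put $\phi=\tilde\zeta(\psi-\omega_f)$.

Let $W\ge0$ be the even Caffarelli--Silvestre extension of $v$, see \cite{CS}. In each ball $\BB_r(x)\subset\BB_3$ it solves the thin obstacle problem with obstacle $\phi$. That is, it minimizes $\int|\nabla\cdot|^2dm$ among the functions with the same boundary values whose trace is at least $\phi$ a.e. We recall the comparison principle: such a minimizer lies below every $H^1$ supersolution that dominates the obstacle and the boundary values.

Let $\phi=\sum_{i\ge0}\phi_i$ be the Littlewood--Paley decomposition. We use Peetre's maximal functions $\phi_i^*(x)=\sup_z(1+2^i|z|)^{-n-1}|\phi_i(x-z)|$, which have the following properties \cite[Sections 1.3, 1.4, 2.3.6]{Tr}:
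\begin{itemize}
\item $\phi^*_i(z)\le C\phi_i^*(x)$ and $|D^\gamma\phi_i(z)|\le C2^{i|\gamma|}\phi_i^*(x)$ if $|z-x|\le2^{-i}$;
\item $\|\phi_i^*\|_p\le C\|\phi_i\|_p$, and $\|(2^{i\sigma}\phi_i^*)_i\|_{L^p(\ell^q)}\le C\|\phi\|_{F^\sigma_{p,q}}$.
\end{itemize}
With the notation of $S4)$, put
$$
\Psi=\sum_{i\ge0}\one_{\{|y|<2^{-i}\}}\widehat\phi_i,\qquad U=W-\Psi .
$$
Then $\|U\|_{L^1(\BB_3)}\le CN_0$, where $N_0=\|v\|_1+\|\phi\|_p$.

\begin{Lemma}\label{L:comp}
Let $1\le p_0\le\infty$, $x\in B_2$ and $r=2^{-j}\le1$. Then $d_\cS(U;x,r)+d_\Pi(\Psi;x,r)\le C\cR_j(x)$, where
$$
\cR_j(x)=\sum_{i\ge0}\min\big\{2^{3(i-j)},2^{2s(i-j)/p_0}\big\}\Big(\fint_{B_r(x)}(\phi_i^*)^{p_0}\Big)^{1/p_0},
$$
with the usual modification for $p_0=\infty$.
\end{Lemma}

\proof
We may assume that $\cR_j(x)<\infty$. Let $P$ be the second order Taylor polynomial of $\sum_{i<j}\phi_i$ at $x$. In $\BB_r(x)$ we have
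$$
\Big|\sum_{i<j}\widehat\phi_i-\widehat P\Big|\le Z_*:=C\sum_{i<j}2^{3(i-j)}\phi_i^*(x)\le C\cR_j(x).
$$
The term of $\Psi$ with index $i\ge j$ is bounded pointwise by $C\phi_i^*$. Hence
\begin{equation}\label{eq:Psi}
\|(\Psi-\widehat P)_{x,r}\|\le C\cR_j(x).
\end{equation}

Next we construct a supersolution above $|\varphi|$, where $\varphi=\phi-P$. The function $g(\xi)=\min\{1,|\xi|^{-(n-2s)^+}\}$ is a Lipschitz supersolution for $L$. For $i\ge j$ put
$$
Z_i(\xi)=C\Big(2^{in}\int_{B_r(x)}\phi_i^*(z)^{p_0}\,g\big(2^i(\xi-(z,0))\big)\,dz\Big)^{1/p_0},
$$
or $Z_i=\sup_{B_r(x)}\phi_i^*$ if $p_0=\infty$. Each $Z_i$ is a locally Lipschitz supersolution, being a concave increasing function of one. For large $C$ we have $Z_i(\cdot,0)\ge|\phi_i|$ on $B_r(x)$.

The $m$-average of $g(2^i(\cdot-(z,0)))$ over $\BB_r(x)$ is at most $C(2^ir)^{2s-n}$. By H\"older's inequality, $Z=Z_*+\sum_{i\ge j}Z_i$ therefore satisfies $\|Z_{x,r}\|\le C\cR_j(x)$. For $k>0$, the partial sums truncated at height $k$ are supersolutions, and they are bounded in $H^1_\loc$ by Caccioppoli's inequality. So $Z\wedge k$ is an $H^1_\loc$ supersolution, and its trace is at least $|\varphi|\wedge k$ on $B_r(x)$.

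The function $\widetilde W=W-\widehat P$ solves the thin obstacle problem in $\BB_r(x)$ with obstacle $\varphi$. Let $k_0>\sup_{\BB_r(x)}|\widehat P|$. Since $W\ge0$, the supersolution $\widetilde W+Z\wedge k_0$ has nonnegative trace. Let $V$ solve the problem with zero obstacle and with the boundary values of this function. By comparison, $V\le\widetilde W+Z$.

Let $W_k$ solve the problem with obstacle $\varphi\wedge k$ and with the boundary values of $\widetilde W$. By comparison, $W_k\le V+Z\wedge k$. The $W_k$ increase with $k$, and their energy does not exceed that of $\widetilde W$. Their limit is admissible for $\varphi$, so it equals $\widetilde W$. Thus $|\widetilde W-V|\le Z$. Since $V_{x,r}\in\cS$, the lemma follows from \eqref{eq:Psi}.
\QED

\noindent{\bf Proof of Theorems \ref{T:main} and \ref{T:end}.}
For a sequence of functions $G_j$, let $[G_j]_{\sigma,q}$ be the norm of $(2^{j\sigma}G_j)_{j\ge0}$ in $\ell^q(L^p(B_1))$ in the Besov case, and in $L^p(B_1;\ell^q)$ in the Triebel--Lizorkin case.

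\step1{For $0<\sigma\le\sigma_p$ and any $p_0$,
\begin{equation}\label{eq:recon}
\|\zeta v\|_{A^\sigma_{p,q}}\le C\big(N_0+[d_\cL(U;\cdot,2^{-j})]_{\sigma,q}+[\cR_j]_{\sigma,q}\big).
\end{equation}}%
Put $G_j=d_\Pi(W;\cdot,2^{-j})$, so that $G_j\le d_\Pi(U;\cdot,2^{-j})+C\cR_j$. Since $\sigma\le2+s<\nu$, we can iterate Lemma \ref{L:poly} pointwise with a fixed small $\rho$. We find that $[G_j]_{\sigma,q}$ is bounded by the right hand side of \eqref{eq:recon}.

Formula \eqref{eq:green} holds for every $k\in C_0^\infty(B_{1/2})$, and we apply it to $W_{x,2^{-j}}$ minus an element of $\Pi$. If $k$ is orthogonal to the polynomials of degree at most $2$, we get $|\int k(z)v(x+2^{-j}z)\,dz|\le C_kG_j(x)$.

Choose $\varrho\in C_0^\infty(B_{1/2})$ with integral $1$ and with vanishing first and second moments. Put $\varrho_j=2^{jn}\varrho(2^j\cdot)$, $v_0=\varrho_0*v$ and $v_j=(\varrho_j-\varrho_{j-1})*v$. Then $v=\sum v_j$, and $|D^\gamma v_j|\le C2^{j|\gamma|}G_{j-1}$ in $B_1$ for $|\gamma|\le3$, where $G_{-1}=\|v\|_1$. The Littlewood--Paley pieces of $\zeta v$ therefore satisfy
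$$
|(\zeta v)_i|\le C\sum_{j\ge0}\min\{1,2^{3(j-i)}\}\ \frac{2^{in}}{(1+2^i|\cdot|)^{n+1}}*(\one_{B_1}G_{j-1}).
$$
As $0<\sigma<3$, the inequalities of Young and of Fefferman--Stein give \eqref{eq:recon}.

\step2{Besov spaces.}
Take $p_0=p$. Then
$$
\|\cR_j\|_p\le C\sum_i\min\{2^{3(i-j)},2^{2s(i-j)/p}\}\|\phi_i\|_p .
$$
Insert this bound and Lemma \ref{L:comp} in Theorem \ref{T:B}. Since $2s/p<\sigma_p<3$, summing the geometric series yields
$$
\|d_\cL(U;\cdot,2^{-j})\|_{L^p(B_1)}+\|\cR_j\|_p\le C2^{-j\sigma_p}N_0+C\sum_i\min\{2^{(i-j)\sigma_p},2^{2s(i-j)/p}\}\|\phi_i\|_p .
$$
After multiplication by $2^{j\sigma}$, the last sum is the convolution of $(2^{i\sigma}\|\phi_i\|_p)_i$ with a fixed sequence. This sequence is summable if $2s/p<\sigma<\sigma_p$, and bounded if $\sigma$ is an endpoint. By \eqref{eq:recon}, this proves Theorem \ref{T:end} and the Besov case of Theorem \ref{T:main}.

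\step3{Triebel--Lizorkin spaces.}
Assume first that $\sigma>2s/\min\{p,q\}$. Choose $p_0\in[1,\min\{p,q\})$ with $2s/p_0<\sigma$. The averages in $\cR_j$ are bounded by $(\mathsf M(\phi_i^*)^{p_0})^{1/p_0}$. Hence $\|(2^{j\sigma}\cR_j)_j\|_{L^p(\ell^q)}\le C\|\phi\|_{F^\sigma_{p,q}}$. We conclude by Lemma \ref{L:comp}, Theorem \ref{T:F} and \eqref{eq:recon}.

In the remaining case $\sigma<2s$. We have $\phi\in F^\sigma_{p,\infty}$, and the case $q=\infty$ has just been proved. By \eqref{eq:elliptic}, the nonnegative measure $\Ds v$ is locally in $F^{\sigma-2s}_{p,\infty}$. For $\theta<0$ and $1<p<\infty$, the $F^\theta_{p,q}$ norms of a nonnegative measure are equivalent for all $q$; see \cite{JPW} and \cite[Sections 3.6, 4.3]{AH}. So $\Ds v$ is locally in $F^{\sigma-2s}_{p,q}$, and \eqref{eq:elliptic} gives \eqref{eq:main}.
\QED

\noindent{\bf Proof of Corollary \ref{C:main}.}
Statements $i)$, $ii)$ and the first part of $iii)$ follow from Theorem \ref{T:main} and \eqref{eq:elliptic}. For smooth data, Theorem \ref{T:end} gives $\zeta u\in B^{2+s}_{1,\infty}\cap B^{1+s}_{\infty,\infty}$. Hence $D^2(\zeta u)=\sum w_j$ with $\|w_j\|_1\le C2^{-js}$ and $\|w_j\|_\infty\le C2^{j(1-s)}$. Split the sum at $j=l$. By Chebyshev's inequality, the set where $|D^2(\zeta u)|>C2^{l(1-s)}$ has measure at most $C2^{-l}$. This is the weak $L^{1/(1-s)}$ bound.
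\QED

\noindent{\bf Proof of Theorem \ref{T:sharp}.}
Let $\chi\in C_0^\infty(\R)$ be nonnegative and equal to $1$ on $[-1,1]$. Put $w_0=\chi\,h(\cdot,0)$ and $\mu_0=c_s\chi\lambda_h$. Here $c_s>0$ is the constant such that $\Ds w=c_s\lambda_W$ when $W$ is the extension of $w$. The extension of $w_0$ differs from $h$, near the origin, by an element of $\cH_-$. By $S4)$, the function $g_0=\mu_0-\Ds w_0$ is smooth near $0$. It is smooth elsewhere too, and all its derivatives are $O(|t|^{-1-2s})$ at infinity.

Given a bounded sequence $\eps_j\ge0$, define on $\R^n$
$$
w=\sum_{j\ge0}\frac{\eps_jw_0(2^jx_n)}{2^{j(1+s)}},\qquad
\mu=\sum_{j\ge0}\frac{\eps_j\mu_0(2^jx_n)}{2^{j(1-s)}},\qquad
g=\sum_{j\ge0}\frac{\eps_jg_0(2^jx_n)}{2^{j(1-s)}} .
$$
The functions $w,\mu$ are bounded and nonnegative, $w\mu=0$, and $g=\mu-\Ds w$. Put $u=\omega_\mu$ and $\psi=u-w$. Then $u\ge\psi$, and $\Ds u=\mu$ vanishes where $u>\psi$. So $u$ solves $\mathcal P(\psi,0)$, and $\Ds\psi=g$ in $\Omega$.

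The $k$-th derivatives of $g_0(2^jx_n)$ have local $L^p$ norms $O(2^{j(k-1/p)})$. Hence, if $(\eps_j)\in\ell^q$, then $g\in B^{1-s+1/p}_{p,q,\loc}$ and $\psi\in B^{\sigma_p}_{p,q,\loc}(\Omega)$. On the other hand, consider the third forward difference $\Delta^3_tw$ with step $t$ in the $x_n$ direction. On $\{-3t<x_n<-2t\}$ it equals $w(x_n+3t)$. Thus, for small $t$,
$$
t^{-\sigma_p}\|\Delta^3_tw\|_{L^p(B_1)}\ge c\sum_{2^jt\le1}\eps_j .
$$
The choice $(\eps_j)=(1,0,0,\dots)$ proves $i)$. In that case $\psi$ is smooth, while near the origin $u-\psi$ and $\Ds u$ are multiples of $(x_n^+)^{1+s}$ and $(x_n^-)^{1-s}$. The choice $\eps_j=1/(j+1)$ proves $ii)$.

We turn to $iii)$. The interval is nonempty only if $n>2s$ and $1<p<\infty$. Choose $d$ with $n-2s<d<n-\sigma p$. Given a small $\delta>0$, take an Ahlfors $d$-regular compact set $E\subset B_{\delta}$. Let $\psi_k$ be a standard cutoff function with values in $[0,1]$, equal to $1$ on the $2^{-k}$-neighborhood of $E$ and supported in its $2^{1-k}$-neighborhood. Then
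$$
\|\psi_k\|_{B^\sigma_{p,1}}\le C_\delta\,2^{k(\sigma-(n-d)/p)}\to0 .
$$

The solution $u_k$ of $\mathcal P(\psi_k,0)$ is continuous, and $0<u_k\le1$ in $\Omega$; see \cite[Theorem 1.2, Corollary 4.2]{MNS} and the strong maximum principle. So the measure $\mu_k=\Ds u_k$ is supported in the support of $\psi_k$. Its mass $m_k$ satisfies $m_k\ge\int u_k\,d\mu_k=\langle\Ds u_k,u_k\rangle$. Since $d>n-2s$, the set $E$ has positive $H^s$ capacity. As $u_k=1$ near $E$, we obtain $\inf_km_k>0$.

Divide $\psi_k$ and $u_k$ by $m_k$, and take a diagonal sequence as $\delta\to0$. We get obstacles that tend to $0$ in $B^\sigma_{p,1}$, and solutions whose fractional Laplacians are probability measures on $\Omega$ concentrating at the origin. These solutions lie below the corresponding Riesz potentials, so they are bounded in $L^1(\Omega)$. If \eqref{eq:main} held, then \eqref{eq:elliptic} would put the Dirac mass in $B^{\sigma-2s}_{p,\infty}$. This forces $\sigma\le2s-n+\frac np$, a contradiction.
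\QED

\end{document}
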